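\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KS}{\mathscr{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\overline{G}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mult}{\mathrm{mult}}

\title{Kummer quartic double solids with arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We find all groups $G$ for which a quartic double solid ramified over a Kummer surface is $G$-birationally solid, rigid or super-rigid.
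\end{abstract}

\maketitle

Let $\mathscr{C}$ be a smooth curve of genus two with Jacobian $(J,\Theta)$. The system $|2\Theta|$ embeds $J/\{\pm1\}$ in $\PP^3$ as a quartic $\KS=\{f=0\}$ with sixteen nodes, the \emph{Kummer surface} of $\mathscr{C}$. Sixteen planes, the \emph{tropes}, touch $\KS$ along smooth conics. Translations by points of order two give a group $\HH\cong\mumu_2^4$ in $\mathrm{PGL}_4(\mathbb{C})$, which acts simply transitively on the nodes and on the tropes.

Number the Weierstrass points of $\mathscr{C}$ from $1$ to $6$. The non-zero elements of $\HH$ are then the pairs $ij$, with $ij+jk=ik$ and $ij+kl=mn$. Lifts of two of them to $\mathrm{GL}_4(\mathbb{C})$ anticommute if the pairs share exactly one index, and commute otherwise. We call a subgroup \emph{isotropic} if its lifts commute. Once a node is chosen as the origin, the sets of nodes in the tropes are $\{0\}\cup\{ij: j\ne i\}$ and $\{ij,ik,jk,lm,ln,mn\}$. We use the following classical facts, see \cite{Hudson,Dolgachev} and \cite[Lemma~10]{Cheltsov}.
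\begin{itemize}
\item[(K1)] The group $\Aut(\PP^3,\KS)$ is the semidirect product of $\HH$ and the stabilizer of the origin. The latter is the group of automorphisms of $\PP^1$ preserving the six branch points of $\mathscr{C}$. It is a subgroup of $\Sy_4$, $\mathrm{D}_{12}$ or $\mumu_5$.
\item[(K2)] The surface $\KS$ contains no lines, so no three nodes are collinear. Any two nodes lie in exactly two tropes. The projection of $\KS$ from a node is branched along the images of the six tropes through this node.
\item[(K3)] A coset of a subgroup of order four is called a \emph{G\"opel tetrad} if the subgroup is isotropic, and a \emph{Rosenhain tetrad} otherwise. No trope contains three nodes of a G\"opel tetrad. A Rosenhain tetrad is the set of vertices of a tetrahedron of tropes, whose faces contain all sixteen nodes.
\end{itemize}

\begin{example}[{\cite[Example~5]{Cheltsov}}]
\label{ex:St}
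Let $\omega$ be a primitive cube root of unity, and set $q_j=x_1^2+\omega^jx_2^2+\omega^{2j}x_3^2$. For $t^2\notin\{1,-3\}$, the form
$$
f_t=x_0^4-(t^2+1)x_0^2q_0+2t(t^2+3)x_0x_1x_2x_3-\frac{t^2}{3}q_0^2+\frac{t^2+3}{3}q_1q_2
$$
defines a Kummer surface $\KS_t$. Here $\HH$ is generated by the double transpositions of the coordinates and the group $N\cong\mumu_2^2$ of even sign changes. Let $\Al\cong\Al_4$ be generated by $N$ and the cyclic permutation of $x_1,x_2,x_3$. The nodes of $\KS_t$ form the $\Al$-orbits of $[t:1:1:1]$ and $[1:t:1:1]$, of lengths $4$ and $12$. The plane $tx_0+x_1+x_2+x_3=0$ is a trope.

Denote the coordinate points by $e_0,\ldots,e_3$. The only $\Al$-orbits of length less than four are $\{e_0\}$ and $\{e_1,e_2,e_3\}$. There are no $\Al$-invariant lines, and the only invariant plane is $\{x_0=0\}$. The invariant quadrics are given by $q_1$, $q_2$ and the forms in $\langle x_0^2,q_0\rangle$.
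\end{example}

The \emph{Kummer quartic double solid} is the threefold
$$
X=\{w^2=f\}\subset\PP(1,1,1,1,2).
$$
Let $\pi\colon X\to\PP^3$ be the double cover, $\sigma$ its Galois involution, $R=\{w=0\}$ its ramification divisor, and $H=\pi^*\OO(1)$. Then $-K_X\sim2H$. Degrees on $X$ are taken with respect to $H$, and curves and surfaces of degree one are called \emph{lines} and \emph{planes}. The preimage of a trope is a pair of planes. By (K2), a line in $X$ through a node lies in one of these planes.

The threefold $X$ is rational. It is obtained from the blow up of $\PP^3$ at six points $P_1,\ldots,P_6$ by contracting the twisted cubic through them to the node $0$, and the lines $P_iP_j$ to the nodes $ij$, see \cite{Prokhorov,Cheltsov}. Taking the planes through $P_iP_j$ and their translates by $\HH$, we get one more fact.
\begin{itemize}
\item[(K4)] Every coset of a subgroup of order eight in $\HH$ is the base locus of a pencil $|B|$ of surfaces of degree two in $X$, and $B+\sigma(B)\sim2H$.
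\end{itemize}

Let $G$ be a subgroup of $\Aut(X)$, and let $\GG$ be its image in $\Aut(\PP^3,\KS)$. We always assume that $\Cl^G(X)\cong\mathbb{Z}$, so that $X$ is a $G$-Mori fibre space. Consider all $G$-birational maps from $X$ to $G$-Mori fibre spaces. The threefold $X$ is \emph{$G$-solid} if the base of the target is always a point. It is \emph{$G$-birationally rigid} if the target is always $G$-isomorphic to $X$, and \emph{$G$-birationally super-rigid} if all these maps are isomorphisms. Our starting point is the following result.

\begin{theorem}[{Cheltsov, \cite[Theorem~17]{Cheltsov}}]
\label{thm:Cheltsov}
If $\HH\subseteq\GG$, then $X$ is $G$-birationally super-rigid.
\end{theorem}

Avilov found all groups for which a quartic double solid with fifteen nodes is equivariantly rigid \cite{Avilov15}, and obtained necessary conditions when there are fewer nodes \cite{Avilov}. For sixteen nodes, he remarked that the hypothesis $\HH\subseteq\GG$ is not necessary, and recorded the classification of the groups as an open question \cite[Section~3]{Avilov}. See \cite{CKM} for the present state of this problem for all del Pezzo threefolds. Our main result answers Avilov's question, and also settles solidity and super-rigidity.

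\begin{theorem}
\label{thm:main}
Let $G$ be any subgroup of $\Aut(X)$ with $\Cl^G(X)\cong\mathbb{Z}$.
\begin{enumerate}
\item The threefold $X$ is $G$-solid if and only if $\GG$ leaves invariant no line in $\PP^3$, no node of $\KS$, and no conic in $\KS$ whose plane is not a trope.
\item Suppose that $X$ is $G$-solid. Then it is $G$-birationally rigid if and only if there is no $\GG$-invariant Rosenhain tetrad. If there is one, then $\mathscr{C}$ is the curve $y^2=x^6-1$, one has $\GG\cong\Sy_4$, and exactly one other $G$-Mori fibre space is $G$-birational to $X$. It is a quartic double solid with four singular points.
\item Suppose that $X$ is $G$-solid. Then it is $G$-birationally super-rigid if and only if none of the following exists:
\begin{itemize}
\item[(a)] a $\GG$-invariant set of four non-coplanar nodes;
\item[(b)] a $G$-invariant pair of lines in $X$;
\item[(c)] a $G$-fixed point $P\in X$ such that $\pi(P)$ is not the isolated fixed point of a reflection in $\Aut(\PP^3,\KS)$.
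\end{itemize}
\end{enumerate}
\end{theorem}

The group $G$ need not contain $\sigma$. For general $\mathscr{C}$, the theorem shows that the hypothesis of Theorem~\ref{thm:Cheltsov} is necessary even for solidity. For special curves much smaller groups suffice: in Example~\ref{ex:A4} we get a one-parameter family of $\Al_4$-birationally rigid rational threefolds. As in \cite{Cheltsov}, the proof rests on the Noether--Fano inequality, the local inequalities of Corti and Pukhlikov, and Nadel vanishing. The difference is that non-canonical centres now exist, so we have to find them all and untwist them.

We begin with the constructions that obstruct solidity and rigidity. If $X$ has a $G$-equivariant dominant rational map to a curve or a surface with rational general fibre, then the relative Minimal Model Program shows that $X$ is not $G$-solid.

\begin{example}
\label{ex:fibrations}
The projection from a $\GG$-invariant line is such a map, its fibres being del Pezzo surfaces of degree two. So is the projection from a $\GG$-fixed node, which is birationally a conic bundle, cf.\ \cite[Lemma~2.2]{Avilov}.

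Now take $f=f_0=x_0^4-x_0^2q_0+q_1q_2$. Suppose that $\GG$ contains $\Al$ and preserves the conic $\{x_0=q_1=0\}\subset\KS_0$. Then $\GG$ fixes $e_0$, so it preserves the pencil $\{q_1=\lambda x_0^2\}$. The substitution $w=x_0z$ shows that a general member of this pencil on $X$ is birational to
$$
\{q_1=\lambda x_0^2,\ z^2=x_0^2-q_0+\lambda q_2\}\subset\PP^4,
$$
a smooth quartic del Pezzo surface. So $X$ is not $G$-solid. The same holds with $q_1$ and $q_2$ swapped.
\end{example}

Let $\Sigma$ be a $\GG$-orbit of four non-coplanar nodes, and choose coordinates $y_0,\ldots,y_3$ in which they are the coordinate points. As in \cite[Remark~2.4]{Avilov}, the map
$$
\kappa\colon(y,w)\mapsto\big(1/y,\ w/(y_0y_1y_2y_3)\big)
$$
takes $X$ to the quartic double solid $X'$ branched along $\KS'=\{(y_0y_1y_2y_3)^2f(1/y)=0\}$. The group $G$ acts biregularly on $X'$. Let $\widetilde{X}\to X$ and $\widetilde{X}'\to X'$ be the double covers of the blow up of $\PP^3$ at the coordinate points, branched along the strict transforms of $\KS$ and $\KS'$. Denote their exceptional divisors by $F=F_0+\cdots+F_3$ and $F'$. The Cremona involution flops the six edges of the tetrahedron, which miss the strict transform of $\KS$ by (K2). Hence $\widetilde{X}\dashrightarrow\widetilde{X}'$ is an isomorphism in codimension one and near the twelve remaining nodes, and $\widetilde{X}'$ has no other singularities.

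\begin{lemma}
\label{lem:Cremona}
If $\Sigma$ is a G\"opel tetrad, then the coordinates can be scaled so that $X'=X$, the stabilizer of $\Sigma$ in $\Aut(\PP^3,\KS)$ acts by permutations and even sign changes, and $\kappa$ commutes with $G$.

If $\Sigma$ is a Rosenhain tetrad, then $X'$ is a $G$-Mori fibre space with exactly four singular points. The divisor $F'$ consists of eight copies of $\PP^2$, which $G$ permutes transitively, and $-F'$ restricts to $\OO(1)$ on each of them.
\end{lemma}

\begin{proof}
In the first case $\kappa$ lifts Hutchinson's involution of $\KS$, see \cite{Dolgachev}. Scale the coordinates so that the isotropic group of translations preserving $\Sigma$ acts by double transpositions. The form $f$ is invariant under this group and has degree at most two in each variable. The monomials $y^a$ and $y^{(2,2,2,2)-a}$ lie in one orbit, so $X'=X$. A monomial transformation normalizing the double transpositions is a permutation composed with an even sign change. Both its lifts to $X$ commute with $\kappa$.

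In the second case, each face cuts $\KS$ in a double conic through three vertices, which $\kappa$ takes to a double line. So $F'$ consists of two planes over each vertex, and it contains the twelve nodes by (K3). Since $K_{\widetilde{X}'}$ is the pull-back of $K_{X'}$ plus $F'$, the threefold $X'$ is terminal. Finally, $\Cl^G(\widetilde{X}')\cong\Cl^G(\widetilde{X})$ has rank two. Thus $F'$ is $G$-irreducible, and $\Cl^G(X')$ has rank one.
\end{proof}

The next two involutions are of classical type, and exist on $X'$ as well. We use the following standard fact \cite[Theorem~3.52]{KM}. If $Y$ is terminal and $K_Y$ is trivial over a variety $Z$, then every birational self-map of $Y$ over $Z$ is a \emph{pseudo-automorphism}, that is, an isomorphism in codimension one.

\begin{example}
\label{ex:Bertini}
Suppose that $\GG$ leaves invariant no line and no node, and that $G$ fixes a point $P$. By complete reducibility, $\GG$ acts irreducibly on the tangent space at $\pi(P)$. Hence $\pi(P)\notin\KS$, and we may write $P=[1:0:0:0:1]$ and
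$$
f=x_0^4+a_2x_0^2+a_3x_0+a_4,
$$
where the $a_i$ are forms in $x_1,x_2,x_3$. In terms of $z=w-x_0^2-a_2/2$, the equation of $X$ is
$$
2zx_0^2-a_3x_0+(z+a_2/2)^2-a_4=0.
$$
The \emph{Bertini involution} $x_0\mapsto a_3/(2z)-x_0$ commutes with $G$. It is biregular exactly when $a_3=0$, that is, when $\KS$ is invariant under a reflection with isolated fixed point $\pi(P)$. On the blow up of $P$, the anticanonical system is free, and is generated by $z$ and the quadrics in $x_1,x_2,x_3$. So the involution is a pseudo-automorphism of this blow up.
\end{example}

\begin{example}
\label{ex:secant}
Let $C\not\subset R$ be a $G$-irreducible curve that $\pi$ maps isomorphically onto a curve $\Gamma$, which is a pair of skew lines or a twisted cubic. A general point of $\PP^3$ lies on a unique secant of $\Gamma$. The preimage of a general secant is an elliptic curve that meets $C$ in two points $p_1,p_2$. The maps $x\mapsto\sigma(p_1)+\sigma(p_2)-x$ define a birational involution of $X$ commuting with $G$. It is not biregular: it swaps $\sigma(p_1)$ and $\sigma(p_2)$, whereas a projective map preserving all secants fixes $\Gamma$ pointwise.

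Write $w=q$ on $C$, where $q$ is a quadratic form. The curve $C$ is cut out by $w-q$ and the quadrics through $\Gamma$, and the involution preserves the ratios of these sections. So, if $C$ avoids the singular points of $X$, the involution is a pseudo-automorphism of the blow up of $C$.
\end{example}

Next, we sort the groups. Put $K=\GG\cap\HH$ and $\Lambda=\GG/K$.

\begin{lemma}
\label{lem:groups}
Suppose that $\GG$ leaves invariant no line and no node. Then, in suitable coordinates, one of the following holds.
\begin{itemize}
\item[(A)] $\GG$ is a $2$-group of order at least $16$. It contains $N$ as a normal subgroup and is transitive on $e_0,\ldots,e_3$. Either $N\subset\HH$, or $\GG$ does not embed in $\mathrm{PGL}_3(\mathbb{C})$.
\item[(B)] $\Al\subseteq\GG$ and $\KS=\KS_t$.
\item[(C)] $\Al\subseteq\GG$, the plane $\{x_0=0\}$ is a $\GG$-invariant trope, and $f\equiv q_0^2$ modulo $x_0$.
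\item[(D)] $\GG\cong\Sy_4$ is irreducible, $K$ is non-isotropic of order four, and $\mathscr{C}$ is $y^2=x^6-1$. The nodes form two orbits, one of which is a Rosenhain tetrad.
\item[(E)] $\GG=\HH\rtimes\mumu_5$.
\end{itemize}
In cases \textup{(A)--(C)}, an orbit of at most seven nodes either is a G\"opel tetrad, or consists of six nodes, four of which are coplanar.
\end{lemma}

\begin{proof}
The projective representation of $\GG$ has an irreducible summand of dimension $3$ or $4$. So $\GG$ has no cyclic subgroup of index at most two, and $|\GG|\geqslant16$ if $\GG$ is irreducible. Note also that
\begin{equation}
\label{eq:S3}
\text{if $\Lambda$ preserves $\{0,12,13,23\}$, then it acts faithfully on $\{1,2,3\}$.}
\end{equation}
If $5$ divides $|\GG|$, we get (E), because $\mumu_5$ acts irreducibly on $\HH$.

\emph{Suppose that $\GG$ is a $2$-group.} Then it is irreducible and $|\Lambda|\leqslant8$, so $K$ is non-trivial. By \eqref{eq:S3}, $K$ is not a non-isotropic group of order four. Thus, if $|K|\geqslant4$, it contains $1$, $3$ or $15$ isotropic subgroups of order four. One of them is normal in $\GG$, and we call it $N$.

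If $K=\langle v\rangle$ has order two, then $\Lambda\cong\mathrm{D}_8$. Let $g\in\GG$ map to an element of order four. Then $g^4=1$, since $\GG$ has no cyclic subgroup of index two. The conjugates of $g$ lie in $g^{\pm1}K$, so $N=\langle v,g^2\rangle\cong\mumu_2^2$ is central. It is isotropic, because lifts of $v$ and $g$ commute up to sign. A non-abelian $2$-subgroup of $\mathrm{PGL}_3(\mathbb{C})$ has a faithful irreducible two-dimensional representation, hence cyclic centre. So $\GG$ is not such a group.

In both cases $\GG$ permutes the eigenspaces of $N$ transitively. There are at least three of them, hence four. This gives (A).

\emph{From now on, $\GG$ contains an element $c$ of order three.} It permutes the Weierstrass points in two cycles, so $1+c+c^2=0$ on $\HH$. Thus $|K|\in\{1,4,16\}$, and $c$ fixes exactly one node, which we take as the origin. There are three $c$-invariant isotropic subgroups of order four in $\HH$.

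Suppose that $K$ contains one of them, say $N$. Let $N'$ be another. It acts simply transitively on the four fixed points of $N$, so in suitable coordinates $N'\rtimes\langle c\rangle$ acts by even permutations. Then $\HH$ and $N\rtimes\langle c\rangle=\Al$ are as in Example~\ref{ex:St}. Since $c$ preserves the tangent cone at the origin, it has three distinct eigenvalues there. Hence the origin is a point $[t:1:1:1]$. A quartic that is singular at all nodes of $\KS$ contains the sixteen trope conics, so it equals $\KS$. This gives (B).

Suppose that $K$ is non-isotropic of order four. It has no fixed points in $\PP^3$, so $\GG$ is irreducible. By \eqref{eq:S3}, we get $\Lambda\cong\Sy_3$, with two orbits of length three on the Weierstrass points. So $\mathscr{C}$ is $y^2=x^6-1$. The normalizer of $\langle c\rangle$ is a complement to $K$ and fixes the origin. This gives (D).

Suppose that $K$ is trivial. Then $\GG$ is $\Al_4$ or $\Sy_4$, and the six branch points form an octahedron. Label its pairs of opposite vertices by $k_1=12$, $k_2=34$, $k_3=56$, so that $c=(135)(246)$. The stabilizer of the origin in $\Aut(\PP^3,\KS)$ contains
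$$
\gamma_1=(34)(56),\qquad\gamma_2=(12)(56),\qquad\gamma_3=(12)(34).
$$
The subgroup $\Al_4\subseteq\GG$ is generated by $c$ and an involution $s$ that acts on the nodes as $x\mapsto\gamma_1x+a$. Here $\gamma_1a=a$. Also $a\neq0$, as otherwise the origin would be the unique node fixed by $\Al_4$, and $\GG$ would fix it. So $a\in\{k_1,k_2,k_3\}$.

We claim that $a=k_1$. If $\GG\cong\Sy_4$, the normalizer of $\langle c\rangle$ fixes the origin, and contains an element that commutes with $s$ and swaps $k_2$ and $k_3$. This proves the claim in that case. If $\GG\cong\Al_4$, it has a fixed point in $\PP^3$, so $\langle s,csc^{-1}\rangle$ is isotropic. In the group $\langle k_i,\gamma_j\rangle\cong\mumu_2^4$, the subgroups $\langle k_i\rangle$ and $\langle\gamma_j\rangle$ are isotropic. The whole group is not, since it does not embed in a three-dimensional torus. By octahedral symmetry, lifts of $k_i$ and $\gamma_j$ therefore commute exactly when $i=j$. It follows that $\langle s,csc^{-1}\rangle$ is isotropic only for $a=k_1$.

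Now $\Al_4$ preserves the trope through $13,15,35,24,26,46$, and acts faithfully on its conic. So we may assume that $\Al_4=\Al$, and that this trope is $\{x_0=0\}$. It is the only $\Al$-invariant plane, so $\GG$ preserves it. The monomial $x_0x_1x_2x_3$ occurs in $f$, since $\KS$ is not singular along the conic. Hence $f$ is $\Al$-invariant, and the conic is given by $q_0$. This gives (C).

Finally, consider an orbit of at most seven nodes. In case (B) it is an $N$-orbit. In case (A) it has length four and is preserved by a translation, so it is a coset. In case (C) it is an $\Al$-orbit of length four or six. An orbit of length four has the form $\{0,a,ca,c^2a\}$, so it is a coset. An orbit of length six lies on the edges of the coordinate tetrahedron, and has at least four points in one face. By \eqref{eq:S3}, these cosets are not Rosenhain tetrads.
\end{proof}

In cases (B) and (C), the preimage of $\Al$ in $\Aut(X)$ is $\Al\times\langle\sigma\rangle$, where $\Al$ acts trivially on $w$. Since $\Al$ is generated by elements of order three, we have $\Al\subseteq G$. In case (C), the group $\Al$ preserves the two planes over the invariant trope, while $G$ swaps them, because $\Cl^G(X)\cong\mathbb{Z}$.

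\medskip

Until the proof of Theorem~\ref{thm:main}, we assume that $\GG$ satisfies the conditions in its part~(1), and that we are in one of the cases (A)--(D). In case (D), we allow $X$ to be replaced by $X'$. Note that $\GG$ acts on the second $\PP^3$ by the dual representation.

Let $\MM\subset|nH|$ be a $G$-invariant linear system without fixed components, and let $M_1,M_2$ be its general members. A point or an irreducible curve is \emph{maximal} if it is the centre of a divisor with negative discrepancy for $(X,\frac2n\MM)$. We use the following facts, see \cite[Section~3]{Corti}.
\begin{itemize}
\item Along a maximal curve, $\MM$ has multiplicity greater than $n/2$.
\item If $(X,\mu\MM)$ is not Kawamata log terminal along a curve, then this curve has coefficient at least $4/\mu^2$ in $M_1\cdot M_2$.
\item At a maximal smooth point $P$, one has $\mult_P\MM>n/2$ and $\mult_P(M_1\cdot M_2)>n^2$.
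\item At a maximal node, $\MM$ vanishes to order greater than $n/2$ along the exceptional quadric of the blow up.
\end{itemize}
We say that a $G$-birational map to $X$ or $X'$ \emph{untwists} $\MM$ if it decreases $n$.

\begin{lemma}
\label{lem:untwist}
Let $\psi$ be a non-biregular $G$-birational map from $X$ to $X$ or $X'$. Suppose that all divisors contracted by $\psi^{-1}$ have negative discrepancy for $(X,\frac2n\MM)$. Then $\psi$ untwists $\MM$.
\end{lemma}

\begin{proof}
Both threefolds have invariant class group of rank one, and $\psi$ is not biregular, so $\psi^{-1}$ contracts some divisor. On the target, the sum of the canonical class and $\frac2n\psi_*\MM$ is equivalent to a negative combination of the contracted divisors.
\end{proof}

\begin{proposition}
\label{prop:points}
If there is a maximal point, then $\MM$ is untwisted by a non-biregular Bertini involution, or by a map $\kappa^{\pm1}$ from Lemma~\ref{lem:Cremona}.
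\end{proposition}

\begin{proof}
Let $\Omega$ be the $G$-orbit of a maximal point $P$.

\emph{Suppose that $P$ is smooth.} The cycle $M_1\cdot M_2$ has degree $2n^2$. Intersecting it with a general member of $|H|$ through $P$, we see that $\pi$ is injective on $\Omega$. If $\pi(\Omega)$ contained four points, no three collinear, then a general quadric through them would give $4n^2>4n^2$. As there are no invariant lines, we get $|\Omega|\in\{1,3\}$.

If $|\Omega|=3$, we are in case (B) or (C), and $\pi(\Omega)=\{e_1,e_2,e_3\}$. In case (C), the six points over $e_1,e_2,e_3$ form one $G$-orbit, a contradiction. In case (B), the preimage $Z$ of the line $e_1e_2$ is a smooth elliptic curve. Write $M_1\cdot M_2=aZ+\Delta$ with $Z\not\subset\Delta$. A general member of $|H|$ containing $Z$ gives $2n^2-2a=H\cdot\Delta>2(n^2-a)$, a contradiction.

So $P$ is $G$-fixed. Let $E\cong\PP^2$ be the exceptional divisor of its blow up, and let $D$ be the strict transform of $\frac2n\MM$. Suppose that $\mult_P\MM\leqslant n$. Then the boundary $D+E$ is not log canonical near $E$, so $(E,D|_E)$ is not log canonical by inversion of adjunction. Choose $\lambda<1$ such that $(E,\lambda D|_E)$ is not Kawamata log terminal. Its boundary has degree less than two, so by the connectedness theorem its non-klt locus is a point or a line. But $G$ preserves no point or line in $E$. Hence $\mult_P\MM>n$, and $E$ has negative discrepancy.

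In particular, only finitely many lines pass through $P$. In the notation of Example~\ref{ex:Bertini}, this forces $a_3\neq0$, since otherwise $\{z=0\}$ is a cone of such lines. Now Lemma~\ref{lem:untwist} applies to the Bertini involution.

\emph{Suppose that $P$ is a node}, and let $\epsilon>n/2$ be the order of $\MM$ along the exceptional quadric. No four points of $\pi(\Omega)$ are coplanar, since the preimage of a general conic through them would give $4n\geqslant8\epsilon$. So the $i$-th trope contains $t_i\leqslant3$ of them. With $k=|\Omega|$, we get
$$
k(k-1)=\sum\binom{t_i}{2}\leqslant\sum t_i=6k.
$$
Thus $k\leqslant7$. By Lemma~\ref{lem:groups}, the orbit is a non-coplanar G\"opel or Rosenhain tetrad, and $\kappa$ untwists $\MM$.

\emph{Suppose that $P$ is a singular point of $X'$.} The strict transform $\widetilde{\MM}$ on $\widetilde{X}'$ has class $nH-\epsilon F'$, and cuts out curves of degree $\epsilon$ on the planes in $F'$. So, at each point of $F'$, a general member has local equation of order at most $\epsilon$. All these points are smooth points or nodes of $\widetilde{X}'$. Hence, if $\epsilon\leqslant n/2$, the pair $(\widetilde{X}',\frac2n\widetilde{\MM})$ is canonical near $F'$, and $P$ is not maximal. So $\epsilon>n/2$, and $\kappa^{-1}$ untwists $\MM$.
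\end{proof}

We turn to curves, and assume that there are no maximal points. Put $G_1=\Al$ in case (B), and $G_1=G$ otherwise. From here on, invariance refers to $G_1$. Let $C$ be the $G_1$-orbit of a maximal curve, let $d$ be its degree, and put $\Gamma=\pi(C)$. Let $m>n/2$ be the multiplicity of $\MM$ along $C$, and let $\nu$ be the number of singular points of $X$ on $C$. Since $H\cdot M_1\cdot M_2=2n^2$, all maximal curves together have degree at most $7$.

\begin{lemma}
\label{lem:curves}
The curve $C$ has the following properties.
\begin{enumerate}
\item The components of $C$ lying in a surface $B$ have total degree less than $2\deg B$.
\item The map $C\to\Gamma$ is birational, and $\Gamma$ is not a curve of bidegree $(a,4)$ on a smooth quadric.
\item Suppose that $C$ has planar singularities, and that every singular point of $X$ on $C$ is a node of $X$ and a smooth point of $C$. If $\II_C(kH)$ is globally generated and $2k\geqslant d$, then
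$$
k(8-d)-2d+2p_a(C)-2+\nu/2>0.
$$
\item Every connected subcurve of degree two in $C$ contains a singular point of $X$.
\item Suppose that $C$ consists of four lines, and that each line of $\Gamma$ meets at most two others. Then $\nu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from $H\cdot B\cdot M_1=n\deg B$.

For (2), note that the preimage of a line in $\PP^3$ has degree two. So a general member of a family of such preimages cannot meet $C$ in four smooth points of $X$. This excludes bidegree $(a,4)$. If $C\to\Gamma$ had degree two, then general secants of $\Gamma$, which is not a line, would give such a family.

For (3), take a general $T\in|\II_C(kH)|$. It is smooth except for $\nu$ ordinary double points. Adjunction on $T$ gives $C^2=2p_a(C)-2-(k-2)d+\nu/2$. The class $nH-mC$ on $T$ is the mobile part of $\MM|_T$, so it is nef, and
$$
2kn^2-2dnm+m^2C^2\geqslant0.
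$$
If the required inequality fails, then $C^2\leqslant4d-8k\leqslant0$. The left hand side is then decreasing in $m$ and non-positive at $m=n/2$, a contradiction.

For (4), suppose that such a subcurve $C_1$ avoids the singular points. It maps isomorphically onto a plane conic, so $\II_{C_1}(2H)$ is globally generated. On a general $T\in|\II_{C_1}(2H)|$, we have $C_1^2=-2$, and $H-C_1$ is effective. Thus $0\leqslant(nH-mC_1)(H-C_1)=2n-4m$, a contradiction.

For (5), suppose that $\nu=0$. By (4), the lines $L_1,\ldots,L_4$ of $C$ are disjoint. Blow them up, and let $E=\sum E_i$ be the exceptional divisor. Outside $E$, the only possible base curves of $4H-E=\sum(H-E_i)$ are the strict transforms of the lines $\sigma(L_i)$. Each has intersection at most $2+2$ with $E$. The divisor $4H-E$ is also nef on each $E_i$, since it is ample over $L_i$ and $|H-E_i|$ has no horizontal base curves there. So it is nef, and
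$$
0\leqslant(4H-E)(nH-mE)^2=8(n-2m)(n+m),
$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:Nadel}
Suppose that $X$ contains no invariant curves of degree at most $7-d$, which is automatic for $d\geqslant6$. Then $\II_C(4H)$ is globally generated, $H^1(\II_C(2H))=0$, and
$$
h^0(\II_C(2H))=10-2d+p_a(C).
$$
In particular, $p_a(C)\geqslant2$ if $d=6$.
\end{lemma}

\begin{proof}
Let $\mu\leqslant2/m<4/n$ be the log canonical threshold of $\MM$ at the generic points of $C$. The curves in the non-klt locus of $(X,\mu\MM)$ have coefficient greater than $n^2/4$ in $M_1\cdot M_2$. So their total degree is at most $7$, and they all lie in $C$. Hence the multiplier ideal of $\mu\MM$ has finite colength in $\II_C$. Nadel vanishing \cite[Section~9.4]{Lazarsfeld} gives $H^i(\II_C(kH))=0$ for $i>0$ and $k\geqslant2$. As $h^0(2H)=11$, the formula follows from Riemann--Roch on $C$. Global generation follows from Castelnuovo--Mumford regularity \cite[Theorem~1.8.5]{Lazarsfeld}.
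\end{proof}

\begin{lemma}
\label{lem:sextics}
Suppose that $C\to\Gamma$ is an isomorphism, $d=6$ and $p_a(C)=3$. Suppose also that $\Gamma$ has planar singularities, and is either irreducible and non-planar, or a union of two twisted cubics. Then:
\begin{enumerate}
\item there is no finite morphism $C\to\PP^1$ of degree two;
\item if $C$ is irreducible and smooth at the nodes of $X$, then the nodes on $C$ do not form a union, possibly empty, of cosets of a subgroup of order four in $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, $H^1(\OO_C(H))=0$, so all sections of $\OO_C(H)$ are linear forms. Suppose that sections $s_1,s_2$ of a line bundle $L$ define a morphism as in (1). By Riemann--Roch, $H-L$ has independent sections $t_1,t_2$. No non-zero combination of $s_1,s_2$ is a zero divisor, so $\det(s_it_j)$ is a non-zero quadratic form vanishing on $\Gamma$. A sextic on a quadric cone has arithmetic genus $4$. Hence the quadric is smooth, and $\Gamma$ has bidegree $(2,4)$. This contradicts Lemma~\ref{lem:curves}(2).

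For (2), Lemma~\ref{lem:Nadel} and the vanishing of $H^1(\OO_C(H))$ show that $\II_C$ is $3$-regular. Lemma~\ref{lem:curves}(3) with $k=3$ gives $\nu>4$. If the nodes on $C$ form a union of such cosets, then two of the cosets form the base locus of a pencil $|B|$ from (K4). Outside these eight nodes, $B+\sigma(B)$ meets $C$ with total multiplicity at most $4$. So $|B|$ or $|\sigma(B)|$ gives a morphism $C\to\PP^1$ of degree at most two. It is not constant by Lemma~\ref{lem:curves}(1), and not of degree one because $p_a(C)=3$. This contradicts (1).
\end{proof}

Case (A) requires one more birational map.

\begin{lemma}
\label{lem:quartics}
In case \textup{(A)}, suppose that $C\to\Gamma$ is an isomorphism, and that $\Gamma$ is a smooth elliptic quartic or a space quadrilateral whose vertices are not nodes of $\KS$. Then the nodes on $C$ form a non-coplanar G\"opel tetrad, and a birational self-map of $X$ commuting with $G$ untwists $\MM$.
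\end{lemma}

\begin{proof}
There are quadratic forms $q,Q_i,A_i$ such that
$$
C=\{w-q=Q_1=Q_2=0\},\qquad f=q^2+A_1Q_1+A_2Q_2.
$$
The forms $q,A_1,A_2$ vanish at all nodes on $\Gamma$. We first observe that
\begin{equation}
\label{eq:net}
\dim\langle q,A_1,A_2,Q_1,Q_2\rangle>3.
\end{equation}
Otherwise these forms lie in a net $\langle Q_1,Q_2,Q_3\rangle$. Then $[w:Q_1:Q_2:Q_3]$ maps $X$ to a quadric surface, and $C$ to a point. A line on this quadric through this point gives a surface of degree two in $X$ containing $C$. This contradicts Lemma~\ref{lem:curves}(1).

All orbits have length divisible by four, and $\nu>0$ by Lemma~\ref{lem:curves}(3) with $k=2$. If $\nu\geqslant8$, then $q,A_1,A_2$ are proportional on $\Gamma$, contrary to \eqref{eq:net}. So $\nu=4$, and the four nodes form a non-coplanar G\"opel tetrad. If $\Gamma$ is a quadrilateral, the kernel of the action of $\GG$ on its vertices is non-trivial, and fixes no other point of $\Gamma$. Then no side contains exactly one node, a contradiction. Thus $\Gamma$ is smooth.

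Use the notation of Lemma~\ref{lem:Cremona} for this tetrad. Let $Y\to\widetilde{X}$ be the blow up of the strict transform of $C$, with exceptional divisor $E$. The net $\langle w-q,Q_1,Q_2\rangle$ gives a free subsystem of $|-K_Y|=|2H-F-E|$, hence a morphism $Y\to\PP^2$. On each quadric $F_i$ this is the projection from a point, so the $F_i$ are rational sections. The generic fibre is therefore an elliptic curve, on which $H$ and $F$ have degree four.

Let $\tau$ be the translation by $H-F$ on the generic fibre. It is a pseudo-automorphism of $Y$ commuting with $G$. It takes $F_i$ to the section of class $H-F+F_i$, which is the strict transform of $\{y_i=0\}$. Hence $\psi=\kappa\circ\tau$ takes each $F_i$ to itself. So $\psi^{-1}$, viewed as a self-map of $X$, contracts no divisor except possibly $E$. By Lemma~\ref{lem:untwist}, it remains to show that $\psi$ is not biregular.

If it is, then it fixes the four nodes, so it acts on $\PP^3$ by an even sign change. Then $\tau=\kappa\circ\psi$ is induced by a ring involution $\theta$ of the form
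$$
w\mapsto\pm w,\qquad y_iy_j\mapsto\pm y_ky_l,\qquad\text{where }\{i,j,k,l\}=\{0,1,2,3\}.
$$
It fixes $f$, and has two three-dimensional eigenspaces in $\langle y_iy_j:i\neq j\rangle$. Since $\tau$ acts trivially on $\PP^2$, the forms $q,Q_1,Q_2$ lie in one of these eigenspaces. Averaging the expression for $f$ over $\theta$, we may choose $A_1,A_2$ in the same eigenspace. This contradicts \eqref{eq:net}.
\end{proof}

\begin{proposition}
\label{prop:A}
In case \textup{(A)}, either $C$ is as in Lemma~\ref{lem:quartics}, or $C$ is a pair of lines with skew images and $\nu=0$.
\end{proposition}

\begin{proof}
All $\GG$-orbits of points and of planes have length divisible by four. So $\Gamma$ is irreducible and non-planar, or a union of two twisted cubics, or a union of two or four lines.

\emph{Suppose that $\Gamma$ is irreducible.} A general diagonal quadric cuts it in free $N$-orbits, so $d$ is $4$ or $6$. The preimage of $N$ in $\mathrm{GL}_4(\mathbb{C})$ has four characters that restrict to the identity on the scalars, and $\GG$ permutes them transitively. Hence $4$ divides $\chi(\OO_\Gamma(1))=d+1-p_a(\Gamma)$. By Castelnuovo's bound, $(d,p_a(\Gamma))$ is $(4,1)$ or $(6,3)$. Singular points come in fours, so $\Gamma$ is smooth. The first case is in Lemma~\ref{lem:quartics}. In the second, $\Gamma$ is not hyperelliptic by Lemma~\ref{lem:sextics}(1). So $\GG$ embeds in $\mathrm{PGL}_3(\mathbb{C})$, and $N\subset\HH$. This contradicts Lemma~\ref{lem:sextics}(2).

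\emph{Suppose that $\Gamma$ consists of two twisted cubics.} Their intersection has length at most six, and the components of $C$ meet by Lemma~\ref{lem:Nadel}. So $C\cong\Gamma$ has exactly four ordinary double points. Since $|\GG|\geqslant16$, some non-trivial element fixes all four. It must swap the components, and so identifies them compatibly with the four points. This gives a double cover $C\to\PP^1$, contrary to Lemma~\ref{lem:sextics}(1).

\emph{Suppose that $\Gamma$ consists of lines.} As there are no orbits of one or two points and no invariant planes, the lines are pairwise skew or form a quadrilateral. If two lines of $C$ meet at a smooth point of $X$, we are in the situation of Lemma~\ref{lem:quartics}. Suppose that no two do. By Lemma~\ref{lem:curves}(5), it is enough to prove that $\nu=0$.

Suppose that each of the lines $L_1,\ldots,L_d$ of $C$ contains $r>0$ nodes. Then $r\leqslant2$, and $L_1$ lies in a plane $\Pi$. Blow up all nodes of $X$, and keep the same letters for the strict transforms of the curves. Let $\Pi^*$ be the strict transform of $\Pi$ plus half the sum of the exceptional quadrics over its six nodes. Since $\Cl^G(X)\cong\mathbb{Z}$, the $G$-average of $\Pi^*$ is numerically $H/2$. Hence
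\begin{equation}
\label{eq:average}
\Pi^*\cdot C=d/2.
\end{equation}
By adjunction, the strict transform of $\Pi$ has normal bundle $-H$. So $\Pi^*\cdot L_1=r/2-1\leqslant0$.

A line $L_j$ with $j\neq1$ cannot meet $\Pi$ at a smooth point of $X$. Indeed, this point would not lie on $L_1$, and a general line in $\Pi$ through it would give $n\geqslant2m$. So, if $\pi(L_j)$ is not in the trope $\pi(\Pi)$, then $\Pi^*\cdot L_j$ is $1/2$ or $0$, according as it meets the trope at a node or not. If this applies to all $j\neq1$, we contradict \eqref{eq:average}.

Thus $\Gamma$ is a quadrilateral, and the trope contains two of its sides, say $\pi(L_1)$ and $\pi(L_2)$. By (K3) and Lemma~\ref{lem:groups}, the vertices are not nodes, so $\Pi^*\cdot L_3=\Pi^*\cdot L_4=0$. By Lemma~\ref{lem:curves}(1), we have $L_2\subset\sigma(\Pi)$. Since $\Pi^*+\sigma(\Pi^*)\equiv H$, we get $\Pi^*\cdot(L_1+L_2)=1$. This again contradicts \eqref{eq:average}.
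\end{proof}

For case (B) we need another test.

\begin{lemma}
\label{lem:pencil}
Suppose that a pencil in $|2H|$ has reduced base curve $C+C'$, where $C'$ is $G_1$-irreducible. Suppose that $C\cap C'$ contains $a$ smooth points of $X$ and $b$ nodes, and that all of them are ordinary double points of $C+C'$. Then $a+b/2<2\deg C'$.
\end{lemma}

\begin{proof}
A general member $T$ of the pencil is normal. Since the base curve has multiplicity two at the given points, $T$ is smooth at the first $a$ of them, and has ordinary double points at the other $b$. So $C\cdot C'\geqslant a+b/2$ on $T$. If the assertion fails, then $(C')^2=2\deg C'-C\cdot C'\leqslant0$.

The mobile part of $\MM|_T$ is numerically $(n/2-m)C+\beta C'$ for some $\beta$. Its degree is non-negative, so $\beta>0$. Then its intersection with $C'$ is negative, which is impossible.
\end{proof}

\begin{proposition}
\label{prop:B}
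In case \textup{(B)}, there are no maximal curves.
\end{proposition}

\begin{proof}
The lines fixed pointwise by non-trivial elements of $\Al$ are the edges of the coordinate tetrahedron and the four lines $x_1=\pm x_2=\pm x_3$. On them $f_t$ becomes
$$
s^4-(t^2+1)s^2+1\qquad\text{and}\qquad(s-t)^2(s^2+2ts-3),
$$
respectively. Neither is a square, so these lines are not in $\Gamma$ by Lemma~\ref{lem:curves}(2). Hence orbits on the normalization of $C$ have length $4$, $6$ or $12$, and general ones have length $12$. Put $H_0=\{x_0=0\}\subset X$.

\emph{Suppose that $C\subset H_0$.} Then $d\leqslant3$ by Lemma~\ref{lem:curves}(1). The only invariant plane cubic is the coordinate triangle, so $\Gamma$ is a conic $\{x_0=q_j=0\}$. It contains a node by Lemma~\ref{lem:curves}(4). Thus $t=0$, $j\neq0$ and $\Gamma\subset\KS$. By assumption, $\Gamma$ is not $\GG$-invariant, so the $G$-orbit of $C$ contains one or two other conics. They are $\Al$-invariant, so they lie in $H_0$. This contradicts Lemma~\ref{lem:curves}(1) for the $G$-orbit of $C$.

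So $C\not\subset H_0$, and $d=H_0\cdot C$ is $4$ or $6$.

\emph{Suppose that $d=4$.} The invariant functions $w/x_0^2$ and $q_0/x_0^2$ have degree at most $8$ on $C$, so they are constant. Thus $C$ lies in a curve $\{w=\alpha x_0^2,\ q_0=\lambda x_0^2\}$. This curve meets $H_0$ in the eight reduced points $x_0=w=q_0=q_1q_2=0$, which form two orbits. So it is reduced and equals $C+C'$, where $C'$ is $\Al$-irreducible of degree four. It maps isomorphically to a curve $\Gamma+\Gamma'$ on the quadric $Q=\{q_0=\lambda x_0^2\}$.

If $Q$ is smooth, then $\Gamma$ does not have bidegree $(0,4)$ by Lemma~\ref{lem:curves}(2). If it has bidegree $(1,3)$, then $\Gamma\cdot\Gamma'=10$. Orbits on $Q$ have length $4$, $6$ or $12$, so the curves meet transversally in orbits of lengths $4$ and $6$. The latter contains no nodes, which contradicts Lemma~\ref{lem:pencil}.

In the remaining cases, including the case when $Q$ is a cone, $\Gamma$ and $\Gamma'$ are cut out on $Q$ by invariant quadrics. These must be $q_1$ and $q_2$. So $f_t$ does not contain the monomial $x_0x_1x_2x_3$, which means that $t=0$. If $\lambda\neq0$, the curves meet transversally in eight points with non-zero coordinates. None is a node, contrary to Lemma~\ref{lem:pencil}. If $\lambda=0$, then $C$ consists of four lines through a smooth point $P$, no three of them coplanar. Conics through their four directions give $\mult_P\MM\geqslant2m>n$. So $P$ is maximal, a contradiction.

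\emph{Suppose that $C$ consists of six lines.} By Lemma~\ref{lem:Nadel}, some two of them meet, so $\nu>0$ by Lemma~\ref{lem:curves}(4). Then some line of $\Gamma$ joins a node to its image under $\mathrm{diag}(1,1,-1,-1)$. Up to the action of $N$ and swapping $x_2$ and $x_3$, it is one of
$$
\{x_0=tx_1,\ x_2=x_3\},\qquad\{x_1=tx_0,\ x_2=x_3\},\qquad\{x_0=x_1,\ x_2=tx_3\}.
$$
In the first case $t\neq0$, and three non-coplanar lines pass through a node. Two of their directions do not lie on a common ruling of the exceptional quadric. Conics through these two points show that $\MM$ has order at least $m$ along the quadric, so the node is maximal. In the second case, three lines of $\Gamma$ lie in the trope $tx_0+x_1+x_2+x_3=0$. So two lines of $C$ lie in one plane, contrary to Lemma~\ref{lem:curves}(1). In the third case, lines from different $N$-orbits are disjoint because $t^2\neq1$. So $p_a(C)<0$, contrary to Lemma~\ref{lem:Nadel}.

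Thus $d=6$, and $C$ is irreducible or consists of three conics. We have $p_a(C)\geqslant2$. Three conics lie over the planes $x_i=0$ with $i>0$, and are either disjoint or meet pairwise in two points. So in that case $p_a(C)=4$. In the irreducible case, $p_a(C)\leqslant p_a(\Gamma)\leqslant4$.

\emph{Suppose that $p_a(C)=4$.} By Lemma~\ref{lem:Nadel}, $|\II_C(2H)|$ is a pencil. It has no fixed part, since $C$ lies on no surface of degree at most three. So its base curve is $C+C'$, where $C'$ is an invariant curve of degree two. Hence $C'$ lies over one of the conics $\{x_0=q_j=0\}$. The base curve is connected, and these conics avoid $e_1,e_2,e_3$. So $C$ meets $H_0$ transversally in an orbit of length six, which lies on $C'$. This contradicts Lemma~\ref{lem:pencil}.

\emph{Suppose that $C$ is irreducible and $p_a(C)\leqslant3$.} A point over $e_0$ is $\Al$-fixed. If it lay on $C$, then $C$ would have at least four branches there, so its $\delta$-invariant would be at least four. Thus $e_0\notin\Gamma$. Since $p_a(\Gamma)-p_a(C)\leqslant2$ and $\Gamma$ contains no orbits of length at most two, we get $C\cong\Gamma$. If $C$ is smooth, it has genus three, because $\Al_4$ does not act faithfully on a curve of genus two. Otherwise it has exactly three singular points, each with $\delta=1$, and they lie over $e_1,e_2,e_3$. Again $p_a(C)=3$. As $N\subset\HH$, both cases contradict Lemma~\ref{lem:sextics}(2).
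\end{proof}

\begin{proposition}
\label{prop:C}
In case \textup{(C)}, there are no maximal curves.
\end{proposition}

\begin{proof}
Put $\Pi^\pm=\{x_0=0,\ w=\pm q_0\}$. These planes contain no $\Al$-invariant lines, so they contain no components of $C$ by Lemma~\ref{lem:curves}(1). Suppose that $C$ meets $\Pi^+$ at a smooth point of $X$.

If this point is not over $e_1,e_2,e_3$, then its $\Al$-orbit contains four points, no three collinear. A general conic in $\Pi^+$ through them gives $2n\geqslant4m$, a contradiction. Otherwise $C$ contains all six points over $e_1,e_2,e_3$. Since $d\leqslant7$, it is smooth there. These points are $N$-fixed, so each branch is fixed pointwise by an involution in $N$. Hence both branches over $e_1$ map to the line $e_0e_1$, contrary to Lemma~\ref{lem:curves}(2).

So $C$ meets $\Pi^++\Pi^-$ only at the six nodes. Then $d=6$, the curve $C$ is $\Al$-irreducible, and $x_0$ has simple zeros on it. General $\Al$-orbits on $C$ have length $12$, since the pointwise fixed lines form orbits of three or four lines. The invariant functions $w/x_0^2$ and $q_0/x_0^2$ have degree at most $6$ on $C$, so they are constant. Thus $C$ lies in a surface $\{w=q_0+\beta x_0^2\}$. This surface contains $\Pi^+$, so $C$ lies in the residual surface of degree three. This contradicts Lemma~\ref{lem:curves}(1).
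\end{proof}

\begin{proposition}
\label{prop:D}
In case \textup{(D)}, on either $X$ or $X'$, the curve $\Gamma$ is a twisted cubic, $C\not\subset R$, and $\nu=0$.
\end{proposition}

\begin{proof}
The group $K$ has no invariant points or planes. Its invariant lines form one ruling of a smooth $\GG$-invariant quadric $\{Q=0\}$. Every subgroup of index at most three in $\GG$ contains $K$. So an orbit of curves of total degree at most seven consists of lines, or of two twisted cubics, or of one non-planar curve. An orbit of four lines is permuted doubly transitively, so its lines are pairwise skew.

Consider an irreducible invariant curve in $\PP^3$ of degree $e\leqslant7$ and arithmetic genus $p$. As $K$ is non-isotropic, $\chi(\OO(1))=e+1-p$ is even. Orbits of points have length at least four, and $\Sy_4$ does not act faithfully on a smooth curve of genus one or two. Together with Castelnuovo's bound, this gives
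\begin{equation}
\label{eq:genus}
e=3,\qquad\text{or}\qquad e\geqslant5\ \text{ and }\ p\leqslant3e-15.
\end{equation}
Moreover, all singular points of the curve have $\delta=1$, so they are planar.

\emph{Step 1. Neither $\KS$ nor $\KS'$ contains an invariant curve of degree at most seven.} The stabilizer $\Sy_3$ of the origin acts on $\PP(T_0J)$ without fixed points. So an invariant curve on $\KS$ pulls back to a divisor on $J$ that is numerically $k\Theta$. This divisor is invariant under translations in $K$, so $k$ is even. Thus the curve is numerically proportional to the plane section, and its degree $2k$ is divisible by four.

It follows that the invariant Picard group of the minimal resolution of $\KS$ has rank three. The surface $\KS'$ is obtained from this resolution by contracting two orbits of curves, namely four trope conics and twelve exceptional curves. So invariant curves on $\KS'$ are also numerically proportional to the plane section. Their degrees have the form $3\cdot2k-2\cdot4a$ with $a\in\mathbb{Z}$, so they are also divisible by four. On either surface, a curve as in the claim is therefore connected and has degree four. We saw above that there are no such curves.

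In particular $C\not\subset R$. Hence $\sigma\notin G$ by Lemma~\ref{lem:curves}(2), and $G\cong\Sy_4$. The function $w/Q$ is semi-invariant, so it is invariant under $\Al_4\subset G$. An involution in $K$ is given by a matrix with eigenvalues $\pm i$ that fixes $Q$, and therefore fixes $w$. As $w$ has weight two, the fixed points of this involution lie in $R$. A $K$-invariant line contains more than two such points, so it would lie in $R$. By Step 1, there are no orbits of two or three lines, and no invariant curves of degree at most two.

\emph{Step 2. We have $\nu=0$.} The group $K$ acts freely on the singular points, and no four of them are collinear. So $Q$ does not vanish at any of them.

We check that general $\Al_4$-orbits on $C$ have length $12$. Otherwise $\Gamma$ contains a line fixed pointwise by an element of order three. On the side of $X$, this line joins a vertex of the tetrahedron to the $\Sy_3$-fixed point of the opposite face. Since $\Sy_3$ has no fixed points on a smooth conic, the line is not in the tangent cone at the vertex, and does not meet $\KS$ in the face. So it meets $\KS$ in two more points, which are swapped by a transposition and are distinct. Applying $\kappa$, we get the same for $\KS'$. Hence the preimage of the line is irreducible and covers it doubly, contrary to Lemma~\ref{lem:curves}(2).

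Suppose that $\nu>0$. Then $w/Q$ is non-constant on every component of $C$. Its degree is at most $14$, so it is $12$, and its fibres are $\Al_4$-orbits. The forms $w$ and $Q$ have at most $2d-12\leqslant2$ common zeros on $C$, hence none, and $d=6$. So $R\cap C$ is one orbit of singular points, and $K$ acts freely on $C$. If $C$ were reducible, an involution in $K$ would preserve a rational component and fix a point on it. So $C$ is irreducible, and its geometric genus is $1$ modulo $4$ and at most $3$. But $\Sy_4$ does not act faithfully on an elliptic curve.

\emph{Step 3.} Four lines are excluded by Lemma~\ref{lem:curves}(5). Six lines are excluded by Lemmas~\ref{lem:Nadel} and~\ref{lem:curves}(4). If $C$ consists of two twisted cubics, they meet by Lemma~\ref{lem:Nadel}. Their intersection has length at most six, and six points lie on at most one twisted cubic. So they meet transversally in four points, and $p_a(C)=3$.

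By \eqref{eq:genus}, unless $\Gamma$ is a twisted cubic, we now have $d\geqslant5$ and $p_a(C)\leqslant3d-15$, and $C$ has planar singularities. By Lemma~\ref{lem:Nadel}, we may apply Lemma~\ref{lem:curves}(3) with $k=4$. It gives $p_a(C)>3d-15$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\GG$ leaves invariant a line or a node, then $X$ is not $G$-solid by Example~\ref{ex:fibrations}. Suppose that it does not, but that it preserves a conic in $\KS$ whose plane is not a trope. Then we are in case (B) of Lemma~\ref{lem:groups}, and the conic is $\{x_0=q_j=0\}$. The formula for $f_t$ gives $t=0$ and $j\neq0$. So $X$ is not $G$-solid, again by Example~\ref{ex:fibrations}.

Assume now that the conditions in (1) hold. In case (E), the threefold is $G$-birationally super-rigid by Theorem~\ref{thm:Cheltsov}. In the other cases, consider a $G$-birational map from $X$ to a $G$-Mori fibre space $V$. Let $\MM\subset|nH|$ be the strict transform of a suitable very ample $G$-invariant system on $V$. The Noether--Fano inequality says that the map is an isomorphism if $(X,\frac2n\MM)$ is canonical, see \cite{Corti} and \cite[Chapter~3]{CS}.

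If the pair is not canonical, then $\MM$ can be untwisted. When there is a maximal point, this is Proposition~\ref{prop:points}. Otherwise, Propositions~\ref{prop:A}, \ref{prop:B}, \ref{prop:C} and~\ref{prop:D} leave only a quartic as in Lemma~\ref{lem:quartics}, or a pair of lines or a twisted cubic in the smooth locus. The last two are untwisted by Example~\ref{ex:secant} and Lemma~\ref{lem:untwist}. In cases (A)--(C), all untwisting maps are self-maps of $X$ commuting with $G$. In case (D), they are maps between $X$ and $X'$ or self-maps of one of them.

By induction on $n$, the space $V$ is $G$-isomorphic to $X$ in cases (A)--(C), and to $X$ or $X'$ in case (D). The threefolds $X$ and $X'$ have different numbers of singular points. An invariant Rosenhain tetrad exists exactly in case (D). This proves (1) and (2).

Every untwisting map above requires one of the objects listed in (3). So, if there are none, $X$ is $G$-birationally super-rigid. Conversely, each of these objects gives a non-biregular $G$-birational map to a $G$-Mori fibre space. For (a), use Lemmas~\ref{lem:groups} and~\ref{lem:Cremona}. For (b), the two lines have skew images because there are no invariant lines, so Example~\ref{ex:secant} applies. For (c), use Example~\ref{ex:Bertini}.
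\end{proof}

We finish with an application to the Cremona group. In \cite{Cheltsov}, the surfaces $\KS_t$ give non-conjugate embeddings of $\mumu_2^4\rtimes\mumu_3$ in $\mathrm{Bir}(\PP^3)$. For $t\neq0$, a subgroup of order twelve already distinguishes them.

\begin{example}
\label{ex:A4}
Let $X_t=\{w^2=f_t\}$, and let $\Al\cong\Al_4$ act trivially on $w$. We claim that $\Cl^N(X_t)\cong\mathbb{Z}$.

Let $\Pi$ be a plane over a trope, and let $k\in N$ be non-trivial. The trope $\pi(\Pi)$ contains a $k$-fixed point, which is not a node. This point lies on the line $\pi(\Pi)\cap\pi(k\Pi)$, which meets $\KS_t$ only at two nodes. So it has two preimages, and $k$ fixes both. Hence $\Pi$ and $k\Pi$ share a line.

On a general surface in $|H|$, the $N$-orbit of $\Pi$ therefore cuts out four $(-1)$-curves that meet pairwise once. Their sum has degree $4$ and square $8$, so it is equivalent to $2H$ by the Hodge index theorem. The planes generate $\Cl(X_t)$, and this group embeds in the Picard group of the surface \cite{Prokhorov,Cheltsov}. The claim follows.

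Theorem~\ref{thm:main} now gives the following.
\begin{itemize}
\item For $t\neq0$, the threefold $X_t$ is $\Al_4$-birationally rigid, but not super-rigid.
\item The threefold $X_0$ is not $\Al_4$-solid.
\item The threefold $X_0$ is $\Sy_4$-birationally super-rigid, where $\Sy_4$ is generated by $\Al$ and the transposition of $x_2$ and $x_3$.
\end{itemize}
Each $X_t$ with $t\neq0$ is rational, so it defines a subgroup $\Al_4\subset\mathrm{Bir}(\PP^3)$. This subgroup is not conjugate into $\mathrm{PGL}_4(\mathbb{C})$, and preserves no fibration into rational curves or surfaces. Two such subgroups can be conjugate only if the surfaces $\KS_t$ are projectively equivalent. By Lemma~\ref{lem:groups}, twelve is the least order of a group $G$ for which a Kummer quartic double solid is $G$-solid.
\end{example}

\end{document}
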